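\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Size}[1]{\lvert #1\rvert}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\dpm}{d^{\pm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The orders of finite simple skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
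We determine all integers $n$ such that every skew brace of order $n$ is
soluble. They are the integers divisible by no member of two explicit
families, each member of which is the order of a simple skew brace. This is
the sharp form, for skew braces, of the theorems of Burnside and of Feit and
Thompson. We solve the same problem for braces.

We also give an arithmetical condition that the order of every simple brace
must satisfy. For each finite set of primes, the condition is sufficient with
finitely many exceptions.

The main tool is a comparison between the chief factors of the additive and
of the multiplicative group, regarded as modules through the gamma function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem, and earlier work}

The Hopf--Galois structures on a Galois extension $L/K$ with group $\Gamma$
correspond to the skew braces $(G,\cdot,\circ)$ with $(G,\circ)=\Gamma$, and
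can be found by listing regular subgroups of holomorphs \cite{GV,ST}. They
have mostly been classified one order at a time: see \cite{AlB} for squarefree
orders, \cite{AB} and the work of Campedel, Caranti and Del Corso \cite{CCD}
for order $p^2q$, and \cite{Cr} for recent progress on order $p^2q^2$. Such
classifications proceed by reduction to smaller structures. This raises the
question of the orders at which there are skew braces that are not extensions
of smaller ones.

\begin{definition}
A skew brace $G\neq1$ is \emph{simple} if its only ideals are $1$ and $G$. A
finite skew brace is \emph{soluble} if it has a chain
$G=G_0\ge G_1\ge\dots\ge G_k=1$ in which each $G_i$ is an ideal of prime index
in $G_{i-1}$. A \emph{brace} is a skew brace whose additive group $(G,\cdot)$
is abelian. A skew brace is of \emph{nilpotent type} if $(G,\cdot)$ is
nilpotent.
\end{definition}

We do not ask that the $G_i$ be ideals of $G$, as some authors do. By
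\cite{ST}, an ideal gives an intermediate field $F$, Galois over $K$, together
with Hopf--Galois structures on $L/F$ and on $F/K$. Thus a soluble skew brace
gives a Hopf--Galois structure that can be taken apart into a tower of
classical structures of prime degree.

For groups, the orders that force solubility are known from Thompson's list of
minimal simple groups \cite{Th}. They include the odd numbers and the numbers
$p^aq^b$. Neither statement holds for skew braces. Simple braces of composite
order were first constructed by Bachiller \cite{Bac}. Further families appear
in \cite{BCJO1,BCJO2}, and \cite{BCJO1} asks which orders $p^aq^b$ occur.
Ced\'o, Jespers and Okni\'nski \cite{CJO} proved that, for a given set of at
least two primes, there is a simple brace as soon as \emph{all} the exponents
are large. There are simple skew braces of order $12$ \cite{KSV}, and Byott
\cite{By} constructed them in order $p^pq$ for each prime $q$ dividing
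$(p^p-1)/(p-1)$.

Less is known in the other direction. Smoktunowicz \cite{Sm} showed that a
simple brace of order $p^aq^b$ requires $q\mid p^i-1$ and $p\mid q^j-1$ for
some $1\le i\le a$ and $1\le j\le b$. Skew braces of squarefree order are
supersoluble \cite{BEFPT}. Simple skew braces with cyclic Sylow subgroups, or
with nilpotent multiplicative group, are studied in \cite{Da,DE}. The orders
that force some properties stronger than solubility are described in
\cite{FTT}.

\subsection{The methods}

As in \cite{CCD}, we describe a skew brace by its gamma function
$\gamma\colon\Gamma\to\Aut(G)$, and we work in the semidirect product
$W=\Gamma\ltimes G$. Thompson's theorem reduces the problem to the case where
$W$ is soluble.

The first tool is Proposition~\ref{prop:compare}. If $G$ has a normal
$p$-complement, then the $p$-chief factors of $W$ inside $G$ are the same
$\Gamma$-modules as the $p$-chief factors of $\Gamma$. The second tool is
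Lemma~\ref{lem:dual}. In a simple skew brace of composite order, a trivial
module among these factors must be accompanied by a non-trivial module and its
dual. Together they bound from below the exponent of $p$ in $\Size{G}$, for
each $p$ dividing $\Size{\Gamma/\Gamma'}$. When $G$ has no normal
$p$-complement, we use an estimate in the style of Hall and Higman \cite{HH}.

To show that the bounds are attained we adapt known constructions. One is
Byott's \cite{By}. The other is the asymmetric product of \cite{CCS}, which
extends an example of Heged\H{u}s \cite{He}. Simple braces were built from
quadratic forms in \cite{Bac,BCJO1,BCJO2,CJO}, and the examples of
Subsections~\ref{ss:A} and~\ref{ss:C} are of that kind. Our part there is the
choice of the modules.

\subsection{The orders of simple skew braces}

For distinct primes $p,q$, let
\[
 d(p,q)=\Size{\Span{p}},\qquad \dpm(p,q)=\Size{\Span{p,-1}},
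\]
both subgroups being taken in $\F_q^*$. Thus $\dpm(p,q)$ is $d(p,q)$ or
$2d(p,q)$, and it is at most $q-1$. We define numbers of three types:
\begin{align*}
 \tA(p_1,\dots,p_k)&=\prod_{i=1}^k p_i^{\,1+\dpm(p_i,p_{i-1})},\\
 \tB(p,q)&=p^{\,\lcm(p,\,d(p,q))}\;q^{\,d(q,p)},\\
 \tC(p,q)&=p^{\,1+\lcm(p,\,\dpm(p,q))}\;q^{\,d(q,p)}.
\end{align*}
In the first line $k\ge2$, the $p_i$ are distinct primes, and $p_0=p_k$. Note
that $\tB(p,q)$ divides $\tC(p,q)$.

\begin{theorem}\label{th:skew}
Every number of type $\tA$ or $\tB$ is the order of a simple skew brace. For a
positive integer $n$, the following are equivalent.
\begin{enumerate}
\item There is an insoluble skew brace of order $n$.
\item There is a simple skew brace whose order is composite and divides $n$.
\item $n$ is divisible by a number of type $\tA$ or $\tB$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:brace}
Every number of type $\tA$ or $\tC$ is the order of a simple brace. For a
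positive integer $n$, the following are equivalent.
\begin{enumerate}
\item There is an insoluble brace of order $n$.
\item There is an insoluble skew brace of nilpotent type of order $n$.
\item $n$ is divisible by a number of type $\tA$ or $\tC$.
\end{enumerate}
\end{theorem}

The table lists the composite orders of simple skew braces, and of simple
braces, that are minimal under divisibility and less than $10^5$.
\begin{center}
\begin{tabular}{|l|p{9.3cm}|}
\hline
skew braces & $12$, $80$, $351$, $448$, $4352$, $5103$, $11264$, $30375$,
$31744$, $34375$, $53248$\\
\hline
braces & $24$, $160$, $324$, $896$, $8704$, $15309$, $22528$, $28431$,
$30375$, $63488$\\
\hline
\end{tabular}
\end{center}
In particular the least odd order of an insoluble skew brace is $3^3\cdot13$,
and that of an insoluble brace is $3^7\cdot7$.

\begin{cor}\label{cor:four}
Let $n$ be divisible by no fourth power of a prime. Every skew brace of order
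$n$ is soluble if and only if neither $12$ nor $351$ divides $n$. Every brace
of order $n$ is soluble if and only if $24$ does not divide $n$.
\end{cor}

We now pass from the minimal orders to arbitrary ones. Put
\[
 \Sigma(q,r)=\{d(q,r)\}\cup\{w\in\mathbb{Z} : w\ge\dpm(q,r)\}.
\]
This set contains all positive multiples of $d(q,r)$. Write $v_q(n)$ for the
exponent of $q$ in $n$.

\begin{definition}
Let $q,r$ be distinct prime divisors of $n$. We write $r\to q$ if
$v_q(n)\in\Sigma(q,r)$, and $r\Rightarrow q$ if $v_q(n)>\dpm(q,r)$. We call
$n$ \emph{connected} if, for any two distinct prime divisors $p,q$ of $n$,
there is a path
\[
 p=r_0\Rightarrow r_1\Rightarrow\dots\Rightarrow r_j\to q,\qquad j\ge0.
\]
\end{definition}

Note that $r\Rightarrow q$ implies $r\to q$. Also, $n$ is divisible by a number
of type $\tA$ precisely when the arrows $\Rightarrow$ contain a cycle.

\begin{theorem}\label{th:orders}\
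\begin{enumerate}
\item The order of a finite simple skew brace of nilpotent type is connected.
So is the order of any simple skew brace of order $p^aq^b$.
\item Let $\pi$ be a finite set of at least two primes. All but finitely many
of the connected integers whose set of prime divisors is $\pi$ are orders of
simple braces.
\end{enumerate}
\end{theorem}

For $a,b\ge1$, the number $p^aq^b$ is connected exactly when
$a\in\Sigma(p,q)$ and $b\in\Sigma(q,p)$. So Theorem~\ref{th:orders} answers
the question of \cite{BCJO1} up to finitely many cases for each pair of primes,
both for braces and for skew braces. For instance, there is no simple skew
brace of order $3^a13^b$ with $a\in\{1,2,4,5\}$ and $b\ge1$. For all but
finitely many of the other pairs $a,b\geq1$ there is a simple brace of that
order.

Exceptions do occur in part (2): the number $12$ is connected, and it is not
the order of a simple brace. We do not determine all the exceptions. For skew
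braces that are not of nilpotent type and involve more than two primes, we
obtain only Theorem~\ref{th:skew}.

\section{Tools}\label{sec:tools}

All groups are finite, and maps act on the right.

\subsection{Skew braces}

A skew brace is a group $G=(G,\cdot)$ with a second group operation
\[
 g\circ h=g^{\gamma(h)}h,\qquad\text{where }\gamma(h)\in\Aut(G).
\]
We always write $\Gamma=(G,\circ)$ and $n=\Size{G}$. The map
$\gamma\colon\Gamma\to\Aut(G)$ is a morphism, and we let $W=\Gamma\ltimes G$ be
the corresponding semidirect product. The maps $x\mapsto x\circ h$ form a
regular subgroup of $\Hol(G)$, and every regular subgroup arises in this way.

An \emph{ideal} is a $\gamma(G)$-invariant subset $I$ that is a normal subgroup
of both $G$ and $\Gamma$. Then $G/I$ is a skew brace, so that
$[G,\gamma(h)]\le I$ for all $h\in I$.

A \emph{$p$-factor} of a soluble group $X$ is a chief factor of $p$-power
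order, regarded as an $\F_pX$-module. It is \emph{below} $N\trianglelefteq X$
if it is a section of $N$.

\begin{lemma}\label{lem:basic}
Let $G$ be a skew brace of order $n$.
\begin{enumerate}
\item If $G$ has no ideal of prime index, then $G=[G,W]$.
\item If $X$ is a section of $W$, then the order of every chief factor of $X$
divides $n$.
\item If $G$ is nilpotent, then $\Gamma$ is soluble.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[G,W]<G$, choose a subgroup $I\ge[G,W]$ of prime index in $G$. The
quotient map $G\to G/I$ is a morphism for both operations, so $I$ is an ideal.

(2) We may assume $X\le W$. A chief factor of $X$ is isomorphic to a section of
$X\cap G$ or of $XG/G\le\Gamma$.

(3) This is well known. The Hall subgroups of $G$ are characteristic, hence
they are subgroups of $\Gamma$, and Hall's solubility criterion applies.
\end{proof}

\subsection{Linear groups}

\begin{lemma}\label{lem:eigen}
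Let $V$ be an $\F_pX$-module whose composition factors include the trivial
module, a module $M$, and its dual $M^*$ (possibly $M\cong M^*$). If a prime
$r\ne p$ divides $\Size{X/C_X(M)}$, then $\dim V>\dpm(p,r)$.
\end{lemma}

\begin{proof}
Some $x\in X$ has a primitive $r$-th root of unity $\xi$ as an eigenvalue on
$M$. The eigenvalues of $x$ on $V$ then include $1$ and all the
$\xi^{\pm p^i}$.
\end{proof}

\begin{lemma}\label{lem:HH}
Let $p,q,r$ be primes with $q\ne p$ and $q\neq r$, and put $d=d(q,r)$. Let $V$
be an $\F_p$-space and $X\le\GL(V)$. Suppose that an $r$-element of $X$
normalises, but does not centralise, a $q$-subgroup of $X$. Then some subgroup
of $X$ has a chief factor of order $q^d$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\dim V\ge\lcm(r,d(p,q))$. If moreover $V\cong V^*$, then
$\dim V\ge\lcm(r,\dpm(p,q))$.
\item[(b)] $q=2$, $d$ is even, $2^{d+1}$ divides $\Size{X}$, and
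$\dim V\ge r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $r$-element $h$ that induces an automorphism of order $r$ on a
$q$-subgroup $Q$, with $Q$ as small as possible. By the Hall--Higman reduction
\cite[Theorem 5.3.7]{Go}, $Q/Q'$ is elementary abelian, and $h$ acts on it
irreducibly and non-trivially. Moreover $Q'$ is elementary abelian and central
in $Q\Span{h}$. In particular $\Size{Q/Q'}=q^d$.

Let $\Omega$ be the set of non-trivial irreducible constituents of $Q$ on
$V\otimes\overline{\F}_p$. It is non-empty, and it is stable under $h$ and
under the Frobenius map. If $V\cong V^*$, it is also stable under duality.

Suppose that $\Omega$ contains a linear character. Identify the character group
of $Q/Q'$ with $\F_{q^d}$, so that $h$ acts as multiplication by an element
$\zeta$ of order $r$. The Frobenius map acts as multiplication by $p$, and
duality as multiplication by $-1$. So $\Omega$ contains a coset of
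$\Span{\zeta,p}$ in the cyclic group $\F_{q^d}^*$, and a coset of
$\Span{\zeta,p,-1}$ if $V\cong V^*$. This gives (a).

Otherwise, take $\theta\in\Omega$. It lies over a non-trivial character $\mu$
of $Q'$. The alternating form $\mu([x,y])$ on $Q/Q'$ is non-zero and
$h$-invariant, hence non-degenerate. Therefore $d$ is even, $\theta$ has degree
$q^{d/2}$, and $r$ divides $q^{d/2}+1$. The conjugates of $\theta$ under the
Frobenius map lie over the characters $\mu^{p^i}$. So
$\dim V\ge q^{d/2}d(p,q)$, and likewise $\dim V\ge q^{d/2}\dpm(p,q)$ if
$V\cong V^*$. If $q^{d/2}\ge r$, we obtain (a). If not, then $q^{d/2}=r-1$.
Here $r$ is odd, because $d>1$. So $q=2$, and (b) holds.
\end{proof}

The hypothesis of Lemma~\ref{lem:HH} will usually come from the following
remark. Let $X\le\GL(V)$ be soluble and irreducible, so that $O_p(X)=1$. The
Fitting subgroup of $X$ contains its own centraliser. Hence
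\begin{equation}\label{eq:fit}
\parbox{0.8\textwidth}{if $r$ divides $\Size{X}$ and $O_r(X)=1$, then an
element of order $r$ fails to centralise $O_q(X)$ for some $q\neq p,r$.}
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $M$ be an irreducible $\F_pX$-module, with $X$ soluble. If a prime $r\ne p$
divides $\Size{X/C_X(M)}$, then $\dim M\in\Sigma(p,r)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is faithful. If $O_r(X)\ne1$, then $X$ has a non-trivial
normal elementary abelian $r$-subgroup. This subgroup has no non-zero fixed
point on $M$, so all its constituents on $M$ have dimension $d(p,r)$. If
$O_r(X)=1$, then \eqref{eq:fit} and Lemma~\ref{lem:HH} give
$\dim M\ge r-1\ge\dpm(p,r)$.
\end{proof}

\subsection{Dual chief factors}

\begin{lemma}\label{lem:dual}
Let $X$ be a soluble group, and let $N\trianglelefteq X$ satisfy $N=[N,X]$.
Suppose that some $p$-factor of $X$ below $N$ is central. Then there is a
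non-central $p$-factor $M$ below $N$ such that $M^*$ is isomorphic to a
$p$-factor of $X$.
\end{lemma}

\begin{proof}
Among the normal subgroups $E$ of $X$ with $E\le N$ and
$p\mid\Size{E/[E,X]}$, choose a maximal one. Then $E<N$. Choose $D$ of index
$p$ in $E$ with $[E,X]\le D$, and a chief factor $M=E_1/E$ of $X$ with
$E_1\le N$. Put $Y=E_1/D$ and $Z=E/D$, so that $X$ centralises $Z$. By the
maximality of $E$,
\begin{equation}\label{eq:noq}
 p\nmid\Size{Y/[Y,X]}.
\end{equation}
If $M$ were a $p'$-group, then $Y=Z\times O_{p'}(Y)$, against \eqref{eq:noq}.
So $M$ is a $p$-factor, and by \eqref{eq:noq} it is not central.

Let $C=C_X(M)$. Taking commutators gives an $X$-equivariant morphism
\[
 C\to\Hom(M,Z)\cong M^*,\qquad c\mapsto(yZ\mapsto[y,c]).
\]
If this morphism is non-trivial, then it is onto, and the lemma follows.

Suppose that it is trivial. Then $C$ centralises $Y$, and $Y$ is abelian
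because $E_1\le C$. The soluble irreducible group $X/C$ has a non-trivial
normal $p'$-subgroup $L$, which has no non-zero fixed point on $M$. Hence
$Y=Z\times[Y,L]$, which contradicts \eqref{eq:noq}.
\end{proof}

\section{The chief factors of the two groups}

Fix a prime $p$. Let $H$ be a $p'$-group acting on a soluble group $X$. Take an
$H$-invariant subnormal series of $X$ with elementary abelian factors, and let
$\beta(X)$ be the sum of the Brauer characters of $H$ afforded by those factors
that are $p$-groups. By the Jordan--H\"older theorem, $\beta(X)$ does not
depend on the series, and $\beta$ is additive on exact sequences.

By an \emph{affine map} of a group $P$ we mean a map $x\mapsto x^\alpha t$,
with $t\in P$ and with \emph{linear part} $\alpha\in\Aut(P)$.

\begin{lemma}\label{lem:affine}
Let a soluble group $X$ act transitively by affine maps on a $p$-group $P$. Let
$X_0$ be the stabiliser of $1$, and let $H$ be a $p'$-subgroup of $X_0$, acting
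on $X$ by conjugation. Then $\beta(P)=\beta(X)-\beta(X_0)$.
\end{lemma}

\begin{proof}
We argue by induction on $\Size{P}$, the case $P=1$ being clear. Suppose that
$P$ has a normal subgroup $P_1\neq1,P$ invariant under the linear parts. Then
$X$ acts transitively by affine maps on $P/P_1$. The stabiliser $X_1$ of the
trivial coset acts transitively by affine maps on $P_1$. So
\[
 \beta(P/P_1)=\beta(X)-\beta(X_1),\qquad\beta(P_1)=\beta(X_1)-\beta(X_0),
\]
and we add these equalities.

Otherwise $P$ is elementary abelian, and the linear parts act irreducibly. The
kernel of the action lies in $X_0$, so we may factor it out. Let $T$ be a
minimal normal subgroup of $X$. Its orbits on $P$ all have the same length, so
$T$ is a $p$-group. The linear parts of its elements form a normal $p$-subgroup
of an irreducible linear group, and are thus trivial. Hence $T$ consists of
translations, and by irreducibility it contains all of them. So
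$X=X_0\ltimes P$, and the lemma follows.
\end{proof}

For a skew brace with $\Gamma$ soluble, let $V_p$ be the direct sum of the
$p$-factors in a chief series of $\Gamma$. It is a semisimple
$\F_p\Gamma$-module of dimension $v_p(n)$.

\begin{prop}\label{prop:compare}
Let $G$ be a skew brace such that $W$ is soluble and $G$ has a normal
$p$-complement. Then $G$ centralises all $p$-factors of $W$. The direct sum of
the $p$-factors below $G$, in a chief series of $W$ through $G$, is isomorphic
to $V_p$ as a $\Gamma$-module. In particular every $p$-factor of $W$ is a
summand of $V_p$.
\end{prop}

\begin{proof}
The group $P=G/O_{p'}(G)$ is a normal $p$-subgroup of $W/O_{p'}(G)$, so it
centralises every $p$-factor.

The regular action of $\Gamma$ on $G$ induces a transitive action by affine
maps on $P$. The stabiliser $H$ of $1$ has the same elements as $O_{p'}(G)$, so
it is a Hall $p'$-subgroup of $\Gamma$. It acts on $P$ through $\gamma$.
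Lemma~\ref{lem:affine} gives $\beta(P)=\beta(\Gamma)$.

Every $p'$-element of $\Gamma$ is conjugate to an element of $H$. Therefore the
two semisimple modules in the statement have the same Brauer character, and so
they are isomorphic.
\end{proof}

\section{The main case distinction}\label{sec:main}

In this section $G$ is a skew brace of order $n>1$, with no ideal of prime
index, and $W$ is soluble. Let $\Pi$ be the set of prime divisors of
$\Size{\Gamma/\Gamma'}$, which is not empty. By Lemma~\ref{lem:basic} we have
$G=[G,W]\le W'$. So the order of any nilpotent quotient of $W$ involves only
primes in $\Pi$.

Fix $p\in\Pi$. We look for a prime $r\in\Pi$ with $r\Rightarrow p$.

\subsection{$G$ has a normal $p$-complement}\label{ss:nil}

Since $p\in\Pi$, the trivial module is a summand of $V_p$. By
Proposition~\ref{prop:compare}, $W$ has a central $p$-factor below $G$. By
Lemma~\ref{lem:dual} and Proposition~\ref{prop:compare} again, there is a
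non-trivial irreducible $\Gamma$-module $M$ such that both $M$ and $M^*$ are
summands of $V_p$.

Let $X=\Gamma/C_\Gamma(M)$, and let $r$ be a prime dividing $\Size{X/X'}$. Then
$r\in\Pi$. If $r\ne p$, Lemma~\ref{lem:eigen} gives $r\Rightarrow p$.

Suppose $r=p$. Put $V=M$ if $M\cong M^*$, and $V=M\oplus M^*$ otherwise. Then
$V$ is a faithful self-dual $X$-module, and $\dim V\le v_p(n)-1$. By
\eqref{eq:fit}, Lemma~\ref{lem:HH} applies with $r=p$. Recall that $\Size{X}$
divides $n$. In case (a) we find that $\tC(p,q)$ divides $n$. In case (b) we
find that $2^{d+1}p=\tC(2,p)$ divides $n$.

\subsection{$G$ has no normal $p$-complement}\label{ss:nonnil}

Here there is a $p$-factor $V$ of $W$ below $G$ that $G$ does not centralise.
Indeed, otherwise all $p$-factors of $G$ would be central, and $G$ would have a
normal $p$-complement. Let $X=W/C_W(V)$. The image of $G$ in $X$ is non-trivial
and equals its commutator with $X$, so $X$ is not nilpotent. We have
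$\dim V\le v_p(n)$.

Suppose that $p$ divides $\Size{X}$. By \eqref{eq:fit}, Lemma~\ref{lem:HH}
applies with $r=p$, and $q^d$ divides $n$ by Lemma~\ref{lem:basic}(2). In case
(a), $\tB(p,q)$ divides $n$. In case (b), $2^dp=\tB(2,p)$ divides $n$.

Suppose now that $X$ is a $p'$-group. Let $R\ne1$ be the last term of its lower
central series, and let $R/R_1$ be a chief factor of $X$, say a $q$-factor.
This factor is centralised by $R$, but not by $X$. So $X$ induces on it a
non-trivial nilpotent group, which is irreducible and hence of order prime to
$q$. Let $r$ be a prime dividing that order. Then $r\in\Pi$, and $r\neq p,q$.

Let $Q$ be a Sylow $q$-subgroup of $R$. By the Frattini argument
$X=R\,N_X(Q)$. So $N_X(Q)$ contains an $r$-element that acts non-trivially on
$R/R_1=QR_1/R_1$, and therefore on $Q$. We apply Lemma~\ref{lem:HH}. In case
(a) we have $v_p(n)\ge r>\dpm(p,r)$, that is, $r\Rightarrow p$. In case (b),
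$2^dr=\tB(2,r)$ divides $n$, by Lemma~\ref{lem:basic}(2).

\subsection{Results}

\begin{prop}\label{prop:lower}
Let $G$ be a simple skew brace of composite order $n$. Then $n$ is divisible by
a number of type $\tA$ or $\tB$. If $G$ is of nilpotent type, then $n$ is
divisible by a number of type $\tA$ or $\tC$.
\end{prop}

\begin{proof}
Suppose that the group $G$ or the group $\Gamma$ is insoluble. By
Lemma~\ref{lem:basic}(3), $G$ is not nilpotent. By Thompson's theorem
\cite[Corollary 1]{Th}, an insoluble group has a simple section that is some
$\PSL_2(\ell)$ with $\ell\geq4$, or $\PSL_3(3)$, or a Suzuki group. The orders
of these groups are divisible by $12=\tB(2,3)$ or by $80=\tB(2,5)$.

So we may assume that $W$ is soluble, and the discussion above applies. If for
every $p\in\Pi$ there is $r\in\Pi$ with $r\Rightarrow p$, then the arrows
$\Rightarrow$ contain a cycle, and a number of type $\tA$ divides $n$. If not,
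Subsection~\ref{ss:nil} gives a divisor of type $\tC$, or
Subsection~\ref{ss:nonnil} gives one of type $\tB$. The latter subsection does
not arise when $G$ is nilpotent.
\end{proof}

\section{Connected orders}

\begin{prop}\label{prop:conn}
The order $n$ of a simple skew brace of nilpotent type is connected.
\end{prop}

\begin{proof}
The group $W$ is soluble, and Proposition~\ref{prop:compare} applies to every
prime. Fix a prime $p\mid n$. Let $\Delta$ consist of $p$ and of the primes
that can be reached from $p$ along arrows $\Rightarrow$. We must show that for
every prime divisor $q\notin\Delta$ of $n$ there is $r\in\Delta$ with $r\to q$.

Let $K$ be the normal subgroup of $\Gamma$ generated by the $r$-elements, for
all $r\in\Delta$. Write $G_q$ for the Sylow $q$-subgroup of $G$. For
$q\notin\Delta$, put $J_q=[G_q,\gamma(K)]$. This is a normal subgroup of $W$.
Since $K$ is generated by $q'$-elements, we have $J_q=[J_q,\gamma(K)]$.

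\emph{Step 1: $K$ acts non-trivially on every $q$-factor of $W$ below $J_q$.}
Suppose not. Then Lemma~\ref{lem:dual} applies to the normal subgroup $J_q$ of
$K\ltimes G$. By Proposition~\ref{prop:compare}, every $q$-factor of
$K\ltimes G$ is a composition factor of $V_q$ as a $K$-module. So these
composition factors include the trivial module, a non-trivial module $M$, and
$M^*$. Some $r\in\Delta$ divides $\Size{K/C_K(M)}$. Lemma~\ref{lem:eigen} gives
$r\Rightarrow q$, against $q\notin\Delta$.

\emph{Step 2: $K$ is an ideal.} Consider the normal $\gamma(G)$-invariant
subgroup
\[
 J=\prod_{r\in\Delta}G_r\times\prod_{q\notin\Delta}J_q
\]
of $G$. As $\gamma(K)$ centralises $G/J$, the map $k\mapsto kJ$ is a morphism
from $K$ to $G/J$. It is trivial, because no prime in $\Delta$ divides
$\Size{G/J}$. Hence $K\subseteq J$.

Take a chief series of $\Gamma$ through $K$. The factors on which $K$ acts
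non-trivially are all below $K$. By Step~1 and Proposition~\ref{prop:compare},
$\Size{J_q}$ divides $\Size{K}$ for every $q\notin\Delta$. Clearly
$\Size{G_r}$ divides $\Size{K}$ for $r\in\Delta$. Therefore $K=J$, and this set
is an ideal.

\emph{Step 3.} Since $K\ne1$, simplicity gives $K=\Gamma$ and $J=G$. Let
$q\notin\Delta$. By Step~1, each irreducible summand $M$ of $V_q$ is
non-trivial. So some $r\in\Delta$ divides $\Size{\Gamma/C_\Gamma(M)}$, and
$\dim M\in\Sigma(q,r)$ by Lemma~\ref{lem:sigma}. If $V_q$ is irreducible, this
says that $r\to q$. Otherwise there are $r,r'\in\Delta$, with
$d(q,r)\le d(q,r')$, such that
\[
 v_q(n)\ge d(q,r)+d(q,r')\ge\dpm(q,r).
\]
Again $r\to q$.
\end{proof}

\begin{prop}\label{prop:two}
If there is a simple skew brace of order $p^aq^b$, with $a,b\ge1$, then
$a\in\Sigma(p,q)$ and $b\in\Sigma(q,p)$.
\end{prop}

\begin{proof}
By symmetry it is enough to deal with $a$. The group $W$ is soluble by
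Burnside's theorem, and $G=[G,W]$. Consider the $p$-factors below $G$ in a
chief series of $W$ through $G$. By Lemma~\ref{lem:dual}, at least one of them
is non-central. On each non-central one, $W$ induces a group of order divisible
by $q$, so its dimension lies in $\Sigma(p,q)$ by Lemma~\ref{lem:sigma}. If two
of them are non-central, then $a\ge2d(p,q)$ and we are done.

So assume that exactly one, say $M$, is non-central. If it is the only
$p$-factor, then $a=\dim M$ and we are done. Otherwise, by
Lemma~\ref{lem:dual}, $M^*$ is isomorphic to a $p$-factor of $W$. We claim that
it is isomorphic to one below $G$. If $G$ acts non-trivially on $M$, this is
clear. If $G$ centralises $M$, then $G$ has a normal $p$-complement, and the
claim follows from Proposition~\ref{prop:compare}. Now Lemma~\ref{lem:eigen}
gives $a>\dpm(p,q)$.
\end{proof}

\section{Constructions}

\subsection{The modules}\label{ss:mod}

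Let $F$ be a finite field of characteristic $q\ne p$, and let $S$ be a subgroup
of $F^*$ containing $p$. Fix a non-trivial character
$\psi\colon(F,+)\to\overline{\F}_p^{\,*}$, and put
\[
 V(S)=\{f\colon S\to\overline{\F}_p \ :\ f(ps)=f(s)^p\text{ for all }s\in S\}.
\]
This is an $\F_p$-space of dimension $\Size{S}$, and
$V(S)\otimes\overline{\F}_p$ is the space of all functions on $S$. The group
$S\ltimes F$ acts on $V(S)$ by
\[
 f^u(s)=\psi(su)f(s),\qquad f^t(s)=f(ts)\qquad(u\in F,\ t\in S).
\]
The weights of $F$ are the distinct non-trivial characters $u\mapsto\psi(su)$,
for $s\in S$. In particular $V(S)=[V(S),F]$.

If $-1\in S$, then
\[
 f\mapsto\sum_{\{s,-s\}\subseteq S}f(s)f(-s)
\]
is an invariant quadratic form with values in $\F_p$. Its polar form is
non-degenerate, as one sees over $\overline{\F}_p$. We call a module with such
a form \emph{orthogonal}. We use two special cases.

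\begin{enumerate}
\item[(M1)] Take $F=\F_q$ and $S=\Span{p,-1}$. We obtain an orthogonal
$\F_p$-module $O(p,q)$ of dimension $\dpm(p,q)$ for the cyclic group of order
$q$, with no non-zero fixed point.
\item[(M2)] Take $F$ of order $q^{d(q,p)}$, and $\zeta\in F^*$ of order $p$. Let
$U=(F,+)$, and let $h$ be multiplication by $\zeta$. Then $U=[U,h]$ is the only
minimal normal subgroup of $\Span{h}\ltimes U$. So this group acts faithfully
on $V(S)$ whenever $\zeta\in S$. The module $V(\Span{\zeta,p})$ has dimension
$\lcm(p,d(p,q))$. It is irreducible, because $h$ and the Frobenius map generate
a transitive group on the weights. The module $V(\Span{\zeta,p,-1})$ is
orthogonal, of dimension $\lcm(p,\dpm(p,q))$.
\end{enumerate}

\subsection{Type $\tB$}\label{ss:B}

In the notation of (M2), let $V=V(\Span{\zeta,p})$ and $G=U\ltimes V$. Then
$\Size{G}=\tB(p,q)$, and $h$ acts on $G$ as an automorphism of order $p$. Since
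$V$ is a $p$-group, there is a non-zero $h$-invariant linear form
$\chi\colon V\to\F_p$. The affine maps
\[
 x\mapsto u\,x^{h^{\chi(v)}}\,v\qquad(u\in U,\ v\in V)
\]
are closed under composition, and the map above sends $1$ to $uv$. So they form
a regular subgroup of $\Hol(G)$. In the resulting skew brace we have
$\gamma(v)=h^{\chi(v)}$ for $v\in V$.

Let $I\ne1$ be an ideal. Since $C_G(V)=V$, we have $I\cap V\ne1$. This
intersection is invariant under $U$ and $h$, so $V\le I$. Taking $v\in V$ with
$\chi(v)=1$, we get $U=[U,\gamma(v)]\le I$. Therefore this skew brace is
simple.

\subsection{Asymmetric products}\label{ss:asym}

We recall, in the form we need, the construction of \cite{CCS}. The additive
group of a brace is now written additively.

Let $Z$ be a brace, and let $(Z,\circ)$ act on an abelian group $V$. Let
$Q\colon V\to Z$ be a map such that
\begin{itemize}
\item $\omega(x,y)=Q(x+y)-Q(x)-Q(y)$ is biadditive and non-degenerate;
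\item $Q(x^z)=Q(x)$ for all $x\in V$ and $z\in Z$;
\item the values of $Q$ are fixed by $\gamma(Z)$.
\end{itemize}
For $v\in V$ and $z\in Z$, consider the affine map of $G=V\oplus Z$ given by
\[
 (x,t)\mapsto\bigl(x^z+v,\ t\circ z+\omega(x^z,v)+Q(v)\bigr).
\]
In the coordinates $x$ and $\tau=t-Q(x)$, this map reads
$(x,\tau)\mapsto(x^z+v,\tau\circ z)$. Hence these maps form a regular subgroup
of $\Hol(G)$, and $G$ becomes a brace. Its gamma function satisfies
\[
 (x,t)^{\gamma(v,Q(v))}=(x,t+\omega(x,v)),\qquad
 (x,t)^{\gamma(0,z)}=(x^z,t^{\gamma(z)}).
\]
So every ideal $I$ of $G$ has the following properties.
\begin{enumerate}
\item[(I1)] If $(x,t)\in I$, then $\omega(x,V)\subseteq I$. In particular
$I\cap Z\ne0$ if $I\ne0$.
\item[(I2)] If $z\in I\cap Z$, then $[V,z]\subseteq I$ and
$[Z,\gamma(z)]\subseteq I$.
\end{enumerate}

In all our examples $V$ is a direct sum of orthogonal modules. To each summand,
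in characteristic $p$ say, we attach an element $c\in Z$ of order $p$ fixed by
$\gamma(Z)$. On that summand $Q$ is the given quadratic form times $c$, and
different summands are orthogonal. By (I1), an ideal that contains a non-zero
element of a summand contains the element attached to it.

\subsection{Type $\tA$}\label{ss:A}

Let $Z=\bigoplus_{i=1}^k\F_{p_i}$, with $\circ$ equal to $+$. Let
$V=\bigoplus_{i=1}^kO_i$, where $O_i=O(p_i,p_{i-1})$ and $Z$ acts on $O_i$
through its summand $\F_{p_{i-1}}$. Attach a generator of $\F_{p_i}$ to $O_i$.
The brace $V\oplus Z$ has order $\tA(p_1,\dots,p_k)$.

A non-zero ideal contains some $\F_{p_i}$, by (I1). It then contains $O_{i+1}$,
by (I2), and hence $\F_{p_{i+1}}$. Going round the cycle, we see that the brace
is simple.

\subsection{Type $\tC$}\label{ss:C}

In the notation of (M2), let $Z=U\oplus\F_p$ be the brace with
$(u,c)\circ(u',c')=(u^{h^{c'}}+u',c+c')$. Then
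$(Z,\circ)\cong\Span{h}\ltimes U$. Let $V=V(\Span{\zeta,p,-1})$, and attach to
it $1\in\F_p$. The brace $V\oplus Z$ has order $\tC(p,q)$.

A non-zero ideal $I$ meets $Z$. Since $V$ is faithful, $I$ meets $V$, by (I2).
Hence $I$ contains $\F_p$. By (I2) it contains $U=[U,h]$, and then $V=[V,U]$.
So this brace is simple.

\subsection{Large connected orders}

\begin{lemma}\label{lem:ring}
Let $q\ne r$ be primes, and let $w\in\Sigma(q,r)$. There is a ring
$R=L\oplus T$ of order $q^w$, with an automorphism $h$ of order $r$, such that
\[
 RT=TR=0,\qquad L^2=T,\qquad[R,h]=L,\qquad[T,h]=0.
\]
It is a brace under $x\circ y=x+y+xy$. If $w>\dpm(q,r)$, we can arrange that
$T\ne0$, and that there is a surjective $h$-invariant morphism
$\chi\colon(R,\circ)\to\F_q$.
\end{lemma}

\begin{proof}
Put $d=d(q,r)$. This is the dimension of every non-trivial irreducible
$\F_q\Span{h}$-module. If $w\le\dpm(q,r)$, then $d$ divides $w$. In this case
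we take for $L$ a sum of such modules, with zero multiplication, and $T=0$.

Otherwise write $w=kd+t$ with $1\le t\le d$. Then $kd\ge\dpm(q,r)$. Let $L$ be
a module of dimension $kd$ with no non-zero fixed point, having $O(q,r)$ as a
summand. Let $Q_0$ be the quadratic form of $O(q,r)$.

The invariant bilinear forms on $O(q,r)$ correspond to its endomorphisms, so
they form a space of dimension at least $d$. Choose linearly independent ones
$\mu_1,\dots,\mu_t$, where $\mu_1$ is the polar form of $Q_0$. Pull these forms
and $Q_0$ back to $L$ by the projection. Let $T=\F_q^t$, and define
\[
 (x,c)(y,c')=\bigl(0,(\mu_1(x,y),\dots,\mu_t(x,y))\bigr).
\]
The products span $T$, by linear independence. Finally, take
$\chi(x,c)=c_1-Q_0(x)$.
\end{proof}

\begin{prop}\label{prop:large}
Let $\pi$ be a finite set of at least two primes. All but finitely many of the
connected integers with set of prime divisors $\pi$ are orders of simple
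braces.
\end{prop}

\begin{proof}
Suppose that there is an infinite sequence of exceptions $n$. Passing to a
subsequence, we may assume that each $v_q(n)$ is either constant, or increases
to infinity. In the second case we call $q$ \emph{large}. Fix a large prime
$p$. We may also assume that
\begin{itemize}
\item the arrows do not depend on $n$;
\item $p\Rightarrow q$ for every large $q\ne p$;
\item for every large $q\neq p$, the class of $v_q(n)$ modulo $\dpm(q,p)$ does
not depend on $n$.
\end{itemize}
For $q\ne p$, let $w_q$ be the value of $v_q$ at the first term of the
sequence. We construct simple braces for all sufficiently late terms.

\emph{The tree.} By connectedness, there is a tree on $\pi$, rooted at $p$, in
which each $q\ne p$ has a parent $q^*$ with $q^*\to q$. We can choose it so
that $q^*\Rightarrow q$ whenever $q$ has a child, and so that $q^*=p$ whenever
$q$ is large. Indeed, take a tree of shortest paths from $p$ for the arrows
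$\Rightarrow$, and attach the remaining primes to it as leaves.

For $q\ne p$, let $R_q=L_q\oplus T_q$ and $h_q$ be given by
Lemma~\ref{lem:ring}, with $r=q^*$ and $w=w_q$. If $q$ is large or has a child,
then we take $T_q\ne0$, and we have a morphism $\chi_q$.

\emph{The brace $Z_s$.} Let $s\ge1$. Let $R_p=\F_p^s$, with $\circ$ equal to
$+$ and with standard basis $z_1,\dots,z_s$. Let $\chi_p$ be the first
coordinate. On $Z_s=\bigoplus_{q\in\pi}R_q$, define
\[
 (x\circ y)_p=x_p+y_p,\qquad
 (x\circ y)_q=x_q^{\,h_q^{\,j}}\circ y_q,\quad\text{where }
 j=\chi_{q^*}(y_{q^*})\quad(q\ne p).
\]
Each map $y\mapsto\chi_r(y_r)$ is a morphism for $\circ$, because $\chi_r$ is
$h_r$-invariant when $r\neq p$. It follows that $\circ$ is associative, and
that $Z_s$ is a brace. The subgroups $R_p$ and $T_q$ are fixed pointwise by
$\gamma(Z_s)$. The set $R=\bigoplus_{q\ne p}R_q$ is a non-trivial normal
$p'$-subgroup of $(Z_s,\circ)$.

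\emph{The modules.} Let $\varepsilon=\Size{R}^{-1}\sum_{x\in R}x$, a central
idempotent of the group algebra $\F_p[(Z_s,\circ)]$. Let $N_s$ be the ideal
generated by $1-\varepsilon$. It is a faithful module: for $g\ne1$ we have
$g-1\ne\varepsilon(g-1)$, since the right-hand side is zero or has a support of
size $2\Size{R}$.

Put $M_s=N_s\oplus N_s^*$. With the form $(x,f)\mapsto f(x)$, this is a
faithful orthogonal module, and $M_s=[M_s,R]$. If $m=\dim M_1$, then
$\dim M_s=p^{s-1}m$. We regard $M_1$ as a module for $(Z_s,\circ)$ through the
projection $Z_s\to Z_1$.

We now apply Subsection~\ref{ss:asym} to $Z=Z_s$. Let $V$ be the direct sum of
\begin{itemize}
\item one copy of $M_s$, to which we attach $z_1$;
\item $j\ge s$ copies of $M_1$, to which we attach basis vectors $z_i$, each
$z_i$ being used at least once;
\item for each large $q\ne p$, any number $j_q\ge0$ of copies of $O(q,p)$, on
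which $Z$ acts through $\chi_p$, and to which we attach a non-zero element of
$T_q$.
\end{itemize}

\emph{Simplicity.} Let $I\ne0$ be an ideal of $V\oplus Z$. It meets $Z$, hence
it meets the faithful module $M_s$, and hence it contains $z_1$.

Suppose that $I$ contains an element $z\in R_{q^*}$ with $\chi_{q^*}(z)=1$.
Then $\gamma(z)$ acts on $R_q$ as $h_q$, so $I$ contains $L_q$ by (I2). It also
contains $T_q$, since $x^{\gamma(y)}-x=xy$ for $x,y\in L_q$. Descending the
tree, we get $R\subseteq I$.

By (I2), $I$ now contains all the summands of $V$. Hence it contains all the
$z_i$, and $I=V\oplus Z$.

\emph{The order.} In $\Size{V\oplus Z}$, the exponent of $p$ is
$s+(p^{s-1}+j)m$. The exponent of a large prime $q\ne p$ is
$w_q+j_q\dpm(q,p)$, and that of any other prime $q$ is $w_q$. The number $m$
does not depend on $s$. Letting $1\le s\le m$ and $j\ge s$, we obtain every
sufficiently large exponent of $p$. So all sufficiently late terms of the
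sequence are orders of simple braces, a contradiction.
\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorems~\ref{th:skew} and~\ref{th:brace}]
The simple examples were constructed in Subsections~\ref{ss:B}, \ref{ss:A}
and~\ref{ss:C}. If $S$ is one of them and $\Size{S}$ divides $n$, take the
direct product of $S$ with a cyclic group of order $n/\Size{S}$, on which the
two operations coincide. This skew brace has order $n$, and it is a brace if
$S$ is. It is insoluble, because a sub-skew brace of a soluble skew brace is
soluble, as one sees by intersecting it with the given chain.

Conversely, let $G$ be an insoluble skew brace of order $n$. Take a chain
$G=G_0>G_1>\dots>G_k=1$ in which each $G_i$ is a maximal ideal of $G_{i-1}$.
Some quotient $G_{i-1}/G_i$ is simple of composite order dividing $n$, and it
is of nilpotent type if $G$ is. Proposition~\ref{prop:lower} applies to every
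such simple skew brace, and gives the remaining implications.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
We list the numbers of the three types in which all exponents are at most $3$.

For $\tB(p,q)$ we need $p=2$ and $q\mid2^2-1$, or $p=3$ and $q\mid3^3-1$. This
gives $12$, $108$ and $351$. For $\tC(p,q)$ we need $p=2$ and $q=3$, which
gives $24$.

For $\tA(p_1,\dots,p_k)$ we need $p_{i-1}\mid p_i^2-1$ for all $i$. If all the
$p_i$ are odd, this forces $p_{i-1}<p_i$ for all $i$, which is impossible in a
cycle. If some $p_i=2$, then $p_{i-1}=3$, and the number is a multiple of $24$.
\end{proof}

Theorem~\ref{th:orders} is the union of Propositions~\ref{prop:conn},
\ref{prop:two} and~\ref{prop:large}.

\end{document}
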